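\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sch}{\mathbf{s}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\init}{in}

\begin{document}

\title[Truncated arc algebras of boundary minimal models]
{Truncated Arc Algebras of Boundary Minimal Models and a Criterion for Classical Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the arc algebra of the fat point attached to the minimal model
$\mathcal{W}_a(a,a+b)$. We show that its $n$th truncation has dimension at most
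$d^n$, where $d$ is a rational Catalan number, and that equality for all $n$
implies classical freeness. For $a=2$, equality is a theorem of Ait El Manssour
and Pogudin. Then, we prove that it fails, by an exponential factor, for all
coprime $60\le a<b$. Classical freeness itself remains open, and we reduce it to
a nonvanishing statement.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{secIntro}

The following fat points were introduced by Fantechi, G\"ottsche and van Straten
\cite{FGvS}, and were related to Cherednik algebras by Gorsky \cite{Gorsky}.

\begin{defn}
Let $2\le a<b$ be coprime integers. Set $N=a+b$, $\theta=b/a$ and
$\delta=(a-1)(b-1)/2$. Let
\[
  f(y)=y^a+w_2y^{a-2}+\cdots+w_a,
\]
and expand $f^\theta=y^b(1+w_2y^{-2}+\cdots+w_ay^{-a})^\theta$ in decreasing
powers of $y$. The algebra $R=R_{a,b}$ is the quotient of $\C[w_2,\ldots,w_a]$
by the coefficients of the negative powers of $y$.
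\end{defn}

For example, $R_{2,2m-1}=\C[w_2]/(w_2^m)$ and
$R_{3,4}=\C[w_2,w_3]/(w_2w_3,\,9w_3^2-2w_2^3)$.
If $w_s$ has weight $s$, then $R$ is a complete intersection whose Hilbert series
and dimension are
\begin{equation}
\label{eqHilbR}
  \prod_{s=2}^{a}\frac{1-q^{b+s-1}}{1-q^s}
  \qquad\text{and}\qquad
  d=\frac1N\binom{N}{a}.
\end{equation}

The \emph{arc algebra} $B$ of $R$ has generators $w_{s,j}$ for $2\le s\le a$ and
$j\ge0$. Its relations say that the series $w_s(z)=\sum_j w_{s,j}z^j$ satisfy
the equations of $R$ identically in $z$. The generator $w_{s,j}$ has
\emph{weight} $s$ and \emph{order} $j$, and $B=\bigoplus B^{s,j}$ is bigraded
accordingly. The $n$th \emph{truncation} $B_n$ is the subalgebra of $B$
generated by the $w_{s,j}$ with $j<n$. In particular, $B_1=R$.
For $(a,b)=(2,3)$, the algebra $B_2$ has the basis
$1,\ w_{2,0},\ w_{2,1},\ w_{2,1}^2$.

The truncations are understood when $a=2$.

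\begin{theorem}[Ait El Manssour and Pogudin \cite{AP}]
\label{thmAP}
If $a=2$, then $\dim B_n=d^n$ for all $n\ge1$.
\end{theorem}

Closely related results, in the language of fusion products \cite{FL}, are due
to B.~Feigin and E.~Feigin \cite{FF}. It is not understood which other fat
points obey such a formula; see the experiments in \cite{AP}. We consider this
question for the family $R_{a,b}$, where it has a special meaning.

Let $\W=\W_a(a,a+b)$ be the simple principal $\W$-algebra of $\mathfrak{sl}_a$
at the boundary admissible level $-a+a/N$. Its $C_2$-algebra is $R$ \cite{AY}.
Hence there is a surjection $B\to\gr\W$ onto the associated graded algebra of
Li's filtration \cite{Li}, which takes $B^{s,j}$ to conformal weight $s+j$.
One calls $\W$ \emph{classically free} if this map is an isomorphism.

For $a=2$, classical freeness amounts to the Andrews--Gordon identities, as shown
by Bruschek, Mourtada and Schepers \cite{BMS} and van Ekeren and Heluani
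\cite{vEH}. For all coprime $a$ and $b$, it is part of a conjecture of Kang,
Lawrie and Song \cite{KLS}. Arakawa and Dai settled two affine analogues. They
proved \cite{AD1} the conjecture of Andrews, van Ekeren and Heluani \cite{AEH}
for $\mathfrak{sl}_2$, and they found counterexamples \cite{AD2} for
$\mathfrak{sl}_n$ with $n\geq3$ odd. These counterexamples do not concern
principal $\W$-algebras.

Our first result says that $d^n$ is always an upper bound.

\begin{theorem}
\label{thmBound}
We have $\dim B_{m+n}\le\dim B_m\cdot\dim B_n$ for all $m,n\ge1$. Consequently,
\[
  \gamma=\lim_{n\to\infty}(\dim B_n)^{1/n}
\]
exists and $\gamma\le d$. Moreover, $\gamma=d$ if and only if $\dim B_n=d^n$ for
all $n$.
\end{theorem}

Classical freeness asks for an upper bound on $B$. Our next result derives it
from a lower bound.

\begin{theorem}
\label{thmCriterion}
Suppose that, for each pair $(s,j)$, multiplication by $w_{2,n-1}^{\,n\delta-s}$
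is injective on $B^{s,j}$ for all sufficiently large $n$. Then $\W$ is
classically free. The hypothesis holds if $\gamma=d$.
\end{theorem}

Thus, the extension of Theorem \ref{thmAP} to all $a$ is a finite and stronger
form of the classical freeness conjecture. Our main result is that this form is
false. Set $C_k=\binom{kN}{ka}$ and
\begin{equation}
\label{eqV}
  v_0=\frac{(a-1)(b-1)(N+1)}{48},\qquad
  v_1=\frac1{36}+\frac{2N^2C_3}{9C_1^3}-\frac{N^2C_2^2}{4C_1^4}.
\end{equation}

\begin{theorem}
\label{thmMain}
If $v_1<v_0$, then $\gamma<d$. This is the case for all coprime $a,b$ with
$60\le a<b$.
\end{theorem}

The same strict bound then holds for the growth of the images of the $B_n$ in
$\gr\W$. We stress that we neither prove nor disprove classical freeness. What
we settle is its finite form.

The proof compares two algebras of dimension $d^n$, each of which bounds $B_n$.
One is a fusion product in the sense of Feigin and Loktev \cite{FL}, and it has
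an $\mathfrak{sl}_2$-symmetry. The other comes from a Cherednik module of
Etingof, Gorsky and Losev \cite{EGL}, and its Hilbert series is known. If
$\dim B_n=d^n$, one graded space has both features, and a computation of
variances shows that they are incompatible. The second algebra, and a symmetry
of this kind, also appear in the work of Gorsky, Gukov and Sto\v{s}i\'c
\cite{GGS} on colored knot homology; see also \cite{HJO}.

Section \ref{secPrelim} collects the results that we quote. In Section
\ref{secFusion}, we prove Theorem \ref{thmBound} and construct the
$\mathfrak{sl}_2$-action. In Section \ref{secSecond}, we obtain the second bound
and prove Theorem \ref{thmCriterion}. Theorem \ref{thmMain} is proved in Section
\ref{secVariance}. Section \ref{secComments} lists some remaining questions.

\section{Preliminaries}
\label{secPrelim}

We write $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$ and $(q)_n=(q;q)_n$. For symmetric
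functions we follow \cite{Mac}, with $\sch_\nu$, $\mathbf{h}_n$ and $p_k$ for the
Schur, complete and power sum functions. The sum of the contents of $\nu$ is
\[
  \kappa(\nu)=\sum_i\left(\binom{\nu_i}{2}-(i-1)\nu_i\right).
\]
Define integers $c_\nu$, for partitions $\nu$ of $na$, by
$\mathbf{h}_n(x_1^a,x_2^a,\ldots)=\sum_\nu c_\nu\sch_\nu$.

Let $m=na$, and let $\mathfrak h=\{x_1+\cdots+x_m=0\}$ be the reflection
representation of $\mathfrak S_m$. Put
\[
  U(x)=\prod_{i=1}^m(x-x_i)=x^m+u_2x^{m-2}+\cdots+u_m,
\]
and write $U^\theta=V(x)+\sum_{k\ge0}r_kx^{-k-1}$, where $V$ is a polynomial.

\begin{theorem}[Etingof, Gorsky and Losev \cite{EGL}]
\label{thmEGL}
The quotient $L=\C[\mathfrak h]/(V(x_1),\ldots,V(x_m))$ is the simple module with
trivial lowest weight over the rational Cherednik algebra of $\mathfrak S_m$ with
parameter $\theta$. It is a Cohen--Macaulay $\C[\mathfrak h]$-module of dimension
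$n-1$, supported where $U$ is an $a$th power. The Hilbert series of
$L^{\mathfrak S_m}$ is
\[
  (1-q)\sum_{|\nu|=m}c_\nu\,q^{\theta\left(\binom m2-\kappa(\nu)\right)}
  \sch_\nu(1,q,q^2,\ldots).
\]
\end{theorem}

We need the following consequence.

\begin{lemma}
\label{lemE}
Let $E_n=\C[u_2,\ldots,u_m]/(u_2,\ldots,u_n,r_0,r_1,\ldots)$, with $\deg u_k=k$.
Its Hilbert series is the polynomial
\begin{equation}
\label{eqP}
  P_n(q)=(q)_n\sum_{|\nu|=m}c_\nu\,q^{\theta\left(\binom m2-\kappa(\nu)\right)}
  \sch_\nu(1,q,q^2,\ldots).
\end{equation}
\end{lemma}

\begin{proof}
The invariant part of the ideal of $L$ is generated by the elements
$\sum_ix_i^{k+1}V(x_i)$, $k\ge-1$. Each is the coefficient of $x^{-1}$ in
$x^{k+1}VU'/U$. Since $U^\theta U'/U=(U^\theta)'/\theta$, it vanishes for $k=-1$,
and for $k\ge0$ it equals
\[
  -\Bigl(\frac{k+1}{\theta}+m\Bigr)r_k-\sum_{l=1}^{k}p_l(x_1,\ldots,x_m)\,r_{k-l}.
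\]
This system is triangular, so $L^{\mathfrak S_m}=\C[u_2,\ldots,u_m]/(r_0,r_1,\ldots)$.
If $U$ is an $a$th power and $u_2=\cdots=u_n=0$, then $U=x^m$. So
$u_2,\ldots,u_n$ is a homogeneous system of parameters. It is a regular sequence
by Theorem \ref{thmEGL}, and \eqref{eqP} follows.
\end{proof}

For $n=1$, the proof identifies $L^{\mathfrak S_a}$ with $R$. Let $D_i$ be the
Dunkl operators, and consider
\begin{equation}
\label{eqSl2}
  \mathsf e=\tfrac12\sum_ix_i^2=-w_2,\qquad \mathsf f=-\tfrac12\sum_iD_i^2
\end{equation}
on $\C[w_2,\ldots,w_a]$. Both operators preserve the ideal of $R$. The second is
a differential operator of order two with polynomial coefficients and no constant
term, and it lowers the weight by $2$. In weight $s$, the commutator
$[\mathsf e,\mathsf f]$ is the scalar
$s+\frac{a-1}{2}-\theta\binom a2=s-\delta$.

Finally, let $Q=\{\mu\in\mathbb Z^a:\sum\mu_i=0\}$ and $\rho_i=\frac{a+1}2-i$.
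The character of $\W$ is given by the alternating sum of \cite{FKW,Ar}. After the
sum over the finite Weyl group is evaluated, it reads
\begin{equation}
\label{eqChar}
  \ch\W=\frac{1}{(q)_\infty^{a-1}}\sum_{\mu\in Q}t_\mu,\qquad
  t_\mu=q^{\frac{aN}{2}|\mu|^2+b\langle\mu,\rho\rangle}
  \prod_{i<j}\bigl(1-q^{a(\mu_i-\mu_j)+j-i}\bigr).
\end{equation}

\section{Truncations and fusion products}
\label{secFusion}

Let $\A_n$ be the polynomial ring in the $w_{s,j}$ with $j<n$, and set
$\omega_s(z)=\sum_{j<n}w_{s,j}z^j$. For a nonzero $\phi\in\A_n$, let $\init\phi$
be its component of lowest order. For an ideal $I$, let $\init I$ be the span of
these components, which is again an ideal. The weight spaces of $\A_n$ are
finite-dimensional. So, if $I$ is homogeneous for the weight, then $\A_n/I$ and
$\A_n/\init I$ have the same dimension in each weight.

Choose distinct $t_1,\ldots,t_r\in\C$ and positive integers $n_i$ with sum $n$.
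Set $h(z)=\prod(z-t_i)^{n_i}$. By Hermite interpolation, there is a surjection
\begin{equation}
\label{eqHermite}
  \A_n\longrightarrow B_{n_1}\otimes\cdots\otimes B_{n_r}
\end{equation}
that sends the coefficient of $z^j$ in $\omega_s(t_i+z)$ to $w_{s,j}$ in the
$i$th factor, for $j<n_i$. Let $I_h$ be its kernel.

\begin{lemma}
\label{lemFusion}
The map $\A_n\to B_n$ vanishes on $\init I_h$.
\end{lemma}

\begin{proof}
For each $i$, the series $w_s(\epsilon(t_i+z))$ satisfy the equations of $R$, so
they define a homomorphism $B\to B[[\epsilon]]$. Multiply these homomorphisms and
compose with \eqref{eqHermite}. The result is a homomorphism
$\A_n\to B[[\epsilon]]$ that kills $I_h$. It sends $\omega_s(z)$ to the remainder
of $w_s(\epsilon z)$ modulo $h(z)$. Therefore it sends $w_{s,j}$ to
$\epsilon^j(w_{s,j}+O(\epsilon))$. If $\phi\in I_h$ and $\init\phi$ has order $k$,
then the coefficient of $\epsilon^k$ in the image of $\phi$ is the image of
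$\init\phi$ in $B$. Hence the latter is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBound}]
Lemma \ref{lemFusion} gives $\dim B_n\le\prod_i\dim B_{n_i}$. By Fekete's lemma,
$\gamma$ exists and equals $\inf_n(\dim B_n)^{1/n}$. As $\dim B_n\le d^n$, the
remaining claims follow.
\end{proof}

Now take all $n_i=1$. The algebra $F_n=\A_n/\init I_h$ is a fusion product of $n$
copies of $R$. It is bigraded, it surjects onto $B_n$, and it has the same
dimension as $R^{\otimes n}$ in each weight.

\begin{prop}
\label{propSl2}
The algebra $F_n$ is a module over
$\mathfrak{sl}_2=\langle\mathsf E,\mathsf H,\mathsf F\rangle$. Here $\mathsf E$ is
multiplication by $-w_{2,n-1}$, the operator $\mathsf H$ is the scalar
$s-n\delta$ in weight $s$, and $\mathsf F$ lowers the weight by $2$ and the order
by $n-1$.
\end{prop}

\begin{proof}
Use the coordinates $w_s^{[i]}=\omega_s(t_i)$ on $\A_n$. Let $\mathsf e^{[i]}$ and
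$\mathsf f^{[i]}$ be the operators \eqref{eqSl2} in the $i$th set of coordinates.
They preserve $I_h$. Put
\[
  \mathsf E=\sum_i\frac{\mathsf e^{[i]}}{h'(t_i)},\qquad
  \widetilde{\mathsf F}=\sum_ih'(t_i)\,\mathsf f^{[i]}.
\]
Then $[\mathsf E,\widetilde{\mathsf F}]=\mathsf H$, and $\mathsf E=-w_{2,n-1}$ by
Lagrange interpolation.

Regard the $t_i$ as indeterminates for a moment. We claim that
$\widetilde{\mathsf F}$, written in the coordinates $w_{s,j}$, depends
polynomially on them. We have
\[
  \frac{\partial}{\partial w_s^{[i]}}=\frac{\mathcal D_s(t_i)}{h'(t_i)},
  \qquad
  \mathcal D_s(x)=\sum_{j<n}\Bigl([z^j]\,\frac{h(z)-h(x)}{z-x}\Bigr)
  \frac{\partial}{\partial w_{s,j}}.
\]
In the first order terms of $\widetilde{\mathsf F}$, the factor $h'(t_i)$ cancels.
The second order terms add up to $\sum_i\Omega(t_i)/h'(t_i)$, where $\Omega(x)$ is
polynomial in $x,t_1,\ldots,t_n$. This sum is the coefficient of $x^{n-1}$ in the
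remainder of $\Omega$ modulo $h$. The claim follows.

The substitution $t_i\mapsto\lambda t_i$, $w_{s,j}\mapsto\lambda^{-j}w_{s,j}$ fixes
each $w_s^{[i]}$, so it multiplies $\widetilde{\mathsf F}$ by $\lambda^{n-1}$.
Thus the part of $\widetilde{\mathsf F}$ of degree $k$ in the $t_i$ changes the
order by $k-(n-1)$. Let $\mathsf F$ be the part with $k=0$, and return to the
chosen values of the $t_i$. For $\phi\in I_h$, the element $\mathsf F(\init\phi)$
is either zero or $\init(\widetilde{\mathsf F}\phi)$. So $\mathsf F$ preserves
$\init I_h$. The order-preserving component of
$[\mathsf E,\widetilde{\mathsf F}]=\mathsf H$ is $[\mathsf E,\mathsf F]=\mathsf H$.
The other two relations hold because $\mathsf E$ and $\mathsf F$ change the weight
by $\pm2$.
\end{proof}

\section{A second bound and the criterion for classical freeness}
\label{secSecond}

Define the \emph{degree} of $w_{s,j}$ to be $ns-j$. For $2\le s\le a$ and
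$0\le j<n$, these degrees are $n+1,\ldots,na$, each occurring once. They match the
degrees of the generators of $E_n$. For example, the four basis elements of $B_2$
for $(a,b)=(2,3)$ have degrees $0,4,3,6$, and \eqref{eqP} gives
$P_2(q)=1+q^3+q^4+q^6$.

\begin{prop}
\label{propSecond}
The Hilbert series of $B_n$ with respect to the degree is at most $P_n(q)$,
coefficientwise.
\end{prop}

\begin{proof}
Write $f(z,y)=y^a+\sum_sw_s(z)y^{a-s}$. By the definition of $B$, the series
$g(z,y)=f(z,y)^\theta$ lies in $B[[z]][y]$. We will restrict $f$ and $g$ to a curve
close to $y=z^n$.

Choose $M$ larger than all weights occurring in the finite-dimensional algebra
$B_n$. Let $A$ be the quotient of $B$ by the elements of weight greater than $M$.
The ideal $\mathfrak m\subset A$ of elements of positive weight is nilpotent. Let
$\mathfrak n\subset\mathfrak m$ be the ideal spanned by the bihomogeneous elements
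of order at least $n$. Give $x$ degree $1$, so that $w_s(x)$ is homogeneous of
degree $ns$.

For $c(x)=\sum_{i<n}c_ix^i$ with $c_i\in\mathfrak m$ of degree $n-i$, put
$Y=x^n+c(x)$ and
\[
  \Lambda(c)=\log\bigl(x^{-na}f(x,Y)\bigr)
  =a\log(1+c\,x^{-n})+\log\Bigl(1+\sum_sw_s(x)Y^{-s}\Bigr).
\]
This is a Laurent series with coefficients in $\mathfrak m$, homogeneous of degree
$0$. Let $\Lambda^\circ(c)$ be the sum of its terms in $x^{-1},\ldots,x^{-n}$.
Consider the map $\Theta(c)=c-a^{-1}x^n\Lambda^\circ(c)$. If $c\equiv c'$ modulo
$\mathfrak m^k$, then $\Theta(c)\equiv\Theta(c')$ modulo $\mathfrak m^{k+1}$. So the
iterates of $\Theta$, starting at $0$, reach a fixed point. From now on $c$ is
this fixed point, and $\Lambda=\Lambda(c)$. We have $\Lambda^\circ(c)=0$.

Modulo $\mathfrak n$, the series $\Lambda(0)$ involves only the powers $x^{-k}$
with $k>n$. Hence every iterate, and so $c$ itself, vanishes modulo $\mathfrak n$.

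Write $\Lambda=\Lambda_-+\Lambda_+$, where $\Lambda_-$ consists of the negative
powers of $x$, and set $U=x^{na}\exp\Lambda_-$. Then
\[
  U=f(x,Y)\exp(-\Lambda_+),\qquad U^\theta=g(x,Y)\exp(-\theta\Lambda_+).
\]
The right sides contain no negative powers of $x$. Therefore $U$ and $U^\theta$ are
polynomials. Since $\Lambda^\circ(c)=0$, the coefficients of
$x^{na-1},\ldots,x^{na-n}$ in $U$ vanish. So the coefficients of $U$ define a
degree-preserving homomorphism $\psi:E_n\to A$.

Modulo $\mathfrak n$ we have $\Lambda_+\equiv0$ and $U\equiv f(x,x^n)$. Thus, for
$j<n$, the difference $\psi(u_{ns-j})-w_{s,j}$ lies in $\mathfrak n$ and has degree
$ns-j$. Any of its components has a weight $s'$ and an order $j'\ge n$ with
$ns'-j'=ns-j$, which forces $s'>s$. In short,
\[
  \psi(u_{ns-j})=w_{s,j}+(\text{terms of higher weight}).
\]
Take a basis of $B_n$ consisting of monomials, and replace each $w_{s,j}$ by
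$u_{ns-j}$. Applying $\psi$ and comparing terms of lowest weight, we see that the
resulting monomials are linearly independent in $E_n$.
\end{proof}

The top coefficients of $P_n(q)$ stabilize to the character of $\W$. This is a form
of Kanade's theorem on invariants of torus knots \cite{Kanade}. We include the
computation, because we need the exact power of $q$.

\begin{lemma}
\label{lemLimit}
As $n\to\infty$ through multiples of $a$, we have
$q^{n(n+1)\delta}P_n(q^{-1})\to\ch\W$ coefficientwise.
\end{lemma}

\begin{proof}
For $\nu\in\mathbb Z_{\ge0}^a$, define $\sch_\nu$ by the Jacobi--Trudi determinant.
By the Cauchy identity, only partitions with at most $a$ parts have $c_\nu\neq0$.
Multiplying by the Vandermonde determinant in $a$ variables then gives
\[
  \mathbf h_n(x_1^a,x_2^a,\ldots)=\sum_{k_1+\cdots+k_a=n}\sch_{(ak_1,\ldots,ak_a)}.
\]
The formula for $\kappa$ is unchanged by straightening. Write $\sch_\nu\{q\}$ for the
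rational function $\sch_\nu(1,q,q^2,\ldots)$. The hook formula gives
\[
  \sch_\nu\{q\}=q^{\sum(i-1)\nu_i}\,
  \frac{\prod_{i<j}(1-q^{\nu_i-\nu_j+j-i})}{\prod_i(q)_{\nu_i+a-i}},
  \qquad
  \sch_\nu\{q^{-1}\}=(-q)^{|\nu|}q^{\kappa(\nu)}\sch_\nu\{q\}.
\]
Since $a$ divides $n$, we may write $\nu_i=ak_i=n+a\mu_i$ with $\mu\in Q$. Then
\[
  \kappa(\nu)=\frac{na(n-a)}2+\frac{a^2}{2}|\mu|^2+a\langle\mu,\rho\rangle,
  \qquad
  \sum_i(i-1)\nu_i=n\binom a2-a\langle\mu,\rho\rangle.
\]
Substitute these in \eqref{eqP}. The overall sign is $(-1)^{n+na}=1$, and the part of
the exponent that does not depend on $\mu$ is
\[
  -\binom{n+1}2-\theta\binom{na}2+na+\frac{Nn(n-a)}2+n\binom a2=-n(n+1)\delta.
\]
We obtain
\[
  q^{n(n+1)\delta}P_n(q^{-1})
  =\sum_{\mu\in Q,\ \mu_i\ge-n/a}t_\mu\,\frac{(q)_n}{\prod_i(q)_{n+a\mu_i+a-i}}.
\]
The lowest exponent in $t_\mu$ tends to infinity with $|\mu|$. So we may pass to the
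limit term by term, which gives \eqref{eqChar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCriterion}]
Fix $k\ge0$, and let $n>k$ be a large multiple of $a$. If $s+j=k$, then
$B^{s,j}\subset B_n$. Multiplication by $w_{2,n-1}^{\,n\delta-s}$ embeds $B^{s,j}$ in
the part of $B_n$ of weight $2n\delta-s$ and order $j+(n-1)(n\delta-s)$. These parts
are distinct for distinct $s$, and all have degree $n(n+1)\delta-k$. By Proposition
\ref{propSecond} and Lemma \ref{lemLimit},
\[
  \sum_{s+j=k}\dim B^{s,j}\le[q^{n(n+1)\delta-k}]\,P_n(q)=[q^k]\ch\W.
\]
Hence the surjection $B\to\gr\W$ is injective.

If $\gamma=d$, then $F_n\to B_n$ is an isomorphism for every $n$. In a
finite-dimensional $\mathfrak{sl}_2$-module, $\mathsf E^l$ is injective on the
eigenspace $\mathsf H=-l$. So the hypothesis follows from Proposition \ref{propSl2}.
\end{proof}

\section{Variances and the failure of the geometric formula}
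\label{secVariance}

A nonzero polynomial $P(q)$ with nonnegative coefficients defines a probability
distribution on its exponents. We denote the variance by $\Var P$. It is the second
derivative of $\log P(e^{-\tau})$ at $\tau=0$.

\begin{prop}
\label{propVar}
We have $P_n(1)=d^n$, and $\Var P_n=v_1n^3+O(n^2)$ as $n\to\infty$.
\end{prop}

\begin{proof}
We use the cut-and-join equation, as in \cite{LLZ}. Put $q=e^{-\tau}$, and treat
$\theta$ as an indeterminate at first. Let
\[
  Z=\sum_\nu q^{-\theta\kappa(\nu)}\,\sch_\nu(1,q,q^2,\ldots)\,\sch_\nu,
  \qquad \G=\tau\log Z.
\]
These are power series in $p_1,p_2,\ldots$ with coefficients in
$\mathbb Q[\theta]((\tau))$. The operator
\[
  \mathsf K=\frac12\sum_{i,j\ge1}\Bigl((i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}
  +ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}\Bigr)
\]
satisfies $\mathsf K\sch_\nu=\kappa(\nu)\sch_\nu$ \cite{Goulden}. Thus
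$\partial_\theta Z=\tau\mathsf KZ$. With the Cauchy identity at $\theta=0$, we get
\[
  \frac{\partial\G}{\partial\theta}=\tau\mathsf K\G
  +\frac12\sum_{i,j\ge1}ij\,p_{i+j}
  \frac{\partial\G}{\partial p_i}\frac{\partial\G}{\partial p_j},
  \qquad
  \G\big|_{\theta=0}=\sum_{k\ge1}\frac{\tau\,p_k}{k(1-e^{-k\tau})}.
\]
Induction on the power of $\theta$ shows two things. First, $\G$ has no negative
powers of $\tau$. Second, $\G|_{\tau=0}$ is linear in the $p_k$.

The coefficient of $p_m$ in $\log Z$ is the same as in $Z$, and only hooks contribute
to it. By the $q$-binomial theorem, it equals
\[
  \frac1m\sum_{r=0}^{m-1}
  \frac{(-1)^rq^{-\theta\binom m2+\theta mr+\binom{r+1}2}}{(1-q^m)(q)_r(q)_{m-1-r}}
  =\frac{q^{-\theta\binom m2}}{m}\cdot\frac{(q^{1+\theta m};q)_{m-1}}{(q)_m}.
\]
Now set $\theta=b/a$. The coefficient of $p_{ka}$ in $\G|_{\tau=0}$ is then
$C_k/(k^2aN)$.

Take the Hall inner product of $Z$ with
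$\sum_n\mathbf h_n(x_1^a,x_2^a,\ldots)T^n=\exp\bigl(\sum_kp_{ka}T^k/k\bigr)$. This
amounts to setting $p_{ka}=aT^k$ and all other $p_l=0$. By \eqref{eqP},
\[
  \sum_{n\ge0}q^{-\theta\binom{na}2}\frac{P_n(q)}{(q)_n}T^n
  =\exp\Bigl(\frac1\tau\sum_{k\ge1}g_k(\tau)T^k\Bigr),
  \qquad g_k\in\mathbb Q[[\tau]],\quad g_k(0)=\frac{C_k}{k^2N}.
\]
Let $n^{\underline k}=n(n-1)\cdots(n-k+1)$. Extracting the coefficient of $T^n$ gives
\[
  P_n(q)=q^{\theta\binom{na}2}\frac{(q)_n}{n!\,\tau^n}\,g_1^n
  \left(1+\tau\,n^{\underline2}\frac{g_2}{g_1^2}
  +\tau^2\Bigl(n^{\underline3}\frac{g_3}{g_1^3}
  +\frac{n^{\underline4}}2\frac{g_2^2}{g_1^4}\Bigr)+O(\tau^3)\right).
\]
At $\tau=0$ we find $P_n(1)=g_1(0)^n=d^n$.

It remains to take the logarithm and differentiate twice at $\tau=0$. The power of $q$
contributes nothing, and $g_1^n$ contributes $O(n)$. The factor $(q)_n/(n!\,\tau^n)$
contributes $\sum_{i\le n}i^2/12=n^3/36+O(n^2)$. Since
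$n^{\underline4}-(n^{\underline2})^2=-4n^3+O(n^2)$, the last factor contributes
\[
  \Bigl(2\frac{g_3(0)}{g_1(0)^3}-4\frac{g_2(0)^2}{g_1(0)^4}\Bigr)n^3+O(n^2)
  =\Bigl(\frac{2N^2C_3}{9C_1^3}-\frac{N^2C_2^2}{4C_1^4}\Bigr)n^3+O(n^2).
\]
The total is $v_1n^3+O(n^2)$.
\end{proof}

For instance, $v_1=13/48$ and $v_0=12/48$ when $(a,b)=(2,3)$. The inequality
$v_1\ge v_0$ is forced here by Theorem \ref{thmAP}, as the next proof shows.

\begin{proof}[Proof of Theorem \ref{thmMain}]
Suppose that $\gamma=d$. Then $B_n=F_n$ has dimension $d^n=P_n(1)$ for every $n$. By
Proposition \ref{propSecond}, the Hilbert series of $F_n$ with respect to the degree is
exactly $P_n(q)$.

Pick an element of a bihomogeneous basis of $F_n$ uniformly at random. Let $s$ be its
weight and $j$ its order, and put $J=2j-(n-1)s$. By Proposition \ref{propSl2}, the
$\mathfrak{sl}_2$-action preserves $J$. Conditionally on $J$, the variable $s-n\delta$
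is therefore symmetric about $0$. So $s$ and $J$ are uncorrelated. The degree is
$ns-j=\frac12\bigl((n+1)s-J\bigr)$, whence
\[
  \Var P_n=\frac{(n+1)^2}{4}\Var s+\frac14\Var J\ \ge\ \frac{(n+1)^2}{4}\Var s.
\]
The weight is distributed as in $R^{\otimes n}$. By \eqref{eqHilbR},
\[
  \Var s=n\sum_{i=2}^a\frac{(b+i-1)^2-i^2}{12}=4nv_0.
\]
Thus $\Var P_n\ge v_0\,n(n+1)^2$ for all $n$, and Proposition \ref{propVar} gives
$v_1\ge v_0$. This proves the first assertion.

Now let $60\le a<b$. Set
\[
  \eta=\frac1{12}\Bigl(\frac1a+\frac1b-\frac1N\Bigr),\qquad\text{so that}\qquad
  0<\eta<\frac1{8a}\le\frac1{480}.
\]
Expanding the product in \eqref{eqV}, we find
\begin{equation}
\label{eqLower}
  \frac{v_0}{abN}=\frac1{48}\Bigl(1-12\eta+\frac1{abN}\Bigr)>0.020833-0.25\,\eta.
\end{equation}
Stirling's formula for $\log l!$, with the term $1/(12l)$ included, overestimates by less
than $1/(360l^3)$. It yields
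\[
  C_k=\Bigl(\frac{N^N}{a^ab^b}\Bigr)^{k}\sqrt{\frac{N}{2\pi k\,ab}}\;
  e^{-\eta/k+\varepsilon_k},
  \qquad|\varepsilon_k|<\frac1{180a^3}<3\cdot10^{-8}.
\]
The $\varepsilon_k$ and the term $1/36$ together change $v_1/(abN)$ by less than
$10^{-6}$. Hence
\[
  \frac{v_1}{abN}<e^{8\eta/3}\Bigl(\frac{4\pi}{9\sqrt3}-\frac\pi4e^{\eta/3}\Bigr)+10^{-6}.
\]
We have $\frac{4\pi}{9\sqrt3}-\frac\pi4=0.0207348\ldots$. In our range,
$\frac\pi4e^{\eta/3}\ge\frac\pi4+0.26\,\eta$ and $e^{8\eta/3}\le1+2.7\,\eta$. Therefore
\begin{equation}
\label{eqUpper}
  \frac{v_1}{abN}<(1+2.7\,\eta)(0.020735-0.26\,\eta)+10^{-6}<0.020736-0.204\,\eta.
\end{equation}
The right side of \eqref{eqLower} exceeds that of \eqref{eqUpper} by
$0.000097-0.046\,\eta$. This is positive, because $0.046/480<0.000096$. So $v_1<v_0$.
\end{proof}

\section{Some comments and future work}
\label{secComments}

The margin in Theorem \ref{thmMain} is thin. As $a\to\infty$, the ratio $v_1/v_0$ tends to
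\[
  48\Bigl(\frac{4\pi}{9\sqrt3}-\frac\pi4\Bigr)=0.9952\ldots.
\]
The condition $v_1<v_0$ is only a sufficient one, and we see no reason for $60$ to be close
to the true threshold. It would be interesting to find the smallest pair $(a,b)$, and the
smallest $n$, with $\dim B_n<d^n$.

Our proof shows that, for large $n$, at least one of the two bounds on $B_n$ is not attained.
It does not exhibit the missing relations. The value of $\gamma$ is also unknown whenever
$\gamma<d$.

Theorem \ref{thmMain} rules out one way of proving classical freeness in large rank, namely
by exhausting $B$ with fusion products of full dimension. It does not contradict the weaker
hypothesis of Theorem \ref{thmCriterion}, in which the weight and the order stay fixed while
$n$ grows. Deciding whether that hypothesis holds seems to us the natural next step.

\begin{thebibliography}{99}

\bibitem{AP} R. Ait El Manssour and G. Pogudin,
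Multiplicity structure of the arc space of a fat point,
\emph{Algebra Number Theory} {\bf 18} (2024).

\bibitem{AEH} G. E. Andrews, J. van Ekeren and R. Heluani,
The singular support of the Ising model, arXiv:2005.10769.

\bibitem{Ar} T. Arakawa,
Representation theory of $\mathcal W$-algebras,
\emph{Invent. Math.} {\bf 169} (2007).

\bibitem{AD1} T. Arakawa and X. Dai,
Classical freeness of affine vertex algebras of $\mathfrak{sl}_2$ at boundary admissible levels,
arXiv:2609.33348.

\bibitem{AD2} T. Arakawa and X. Dai,
A counterexample to classical freeness at a boundary admissible level, arXiv:2612.24660.

\bibitem{AY} T. Arakawa and W. Yan,
Polynomial twisted periods and affine vertex algebras, arXiv:2611.20659.

\bibitem{BMS} C. Bruschek, H. Mourtada and J. Schepers,
Arc spaces and Rogers--Ramanujan identities, arXiv:1101.4950.

\bibitem{vEH} J. van Ekeren and R. Heluani,
Chiral homology of elliptic curves and the Zhu algebra,
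\emph{Comm. Math. Phys.} {\bf 386} (2021).

\bibitem{EGL} P. Etingof, E. Gorsky and I. Losev,
Representations of rational Cherednik algebras with minimal support and torus knots,
\emph{Adv. Math.} {\bf 277} (2015).

\bibitem{FGvS} B. Fantechi, L. G\"ottsche and D. van Straten,
Euler number of the compactified Jacobian and multiplicity of rational curves,
\emph{J. Algebraic Geom.} {\bf 8} (1999).

\bibitem{FF} B. Feigin and E. Feigin,
$Q$-characters of the tensor products in $\mathfrak{sl}_2$-case,
\emph{Mosc. Math. J.} {\bf 2} (2002).

\bibitem{FL} B. Feigin and S. Loktev,
On generalized Kostka polynomials and the quantum Verlinde rule,
\emph{Amer. Math. Soc. Transl. Ser. 2} {\bf 194} (1999).

\bibitem{FKW} E. Frenkel, V. Kac and M. Wakimoto,
Characters and fusion rules for $W$-algebras via quantized Drinfeld--Sokolov reduction,
\emph{Comm. Math. Phys.} {\bf 147} (1992).

\bibitem{Gorsky} E. Gorsky,
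Arc spaces and DAHA representations, arXiv:1110.1674.

\bibitem{GGS} E. Gorsky, S. Gukov and M. Sto\v{s}i\'c,
Quadruply-graded colored homology of knots,
\emph{Fund. Math.} {\bf 243} (2018).

\bibitem{Goulden} I. P. Goulden,
A differential operator for symmetric functions and the combinatorics of multiplying transpositions,
\emph{Trans. Amer. Math. Soc.} {\bf 344} (1994).

\bibitem{HJO} Y. Huang, R. Jiang and A. Oblomkov,
Quot scheme of points on torus knot singularities, arXiv:2608.16086.

\bibitem{Kanade} S. Kanade,
Coloured $\mathfrak{sl}_r$ invariants of torus knots and characters of $\mathcal W_r$ algebras,
arXiv:2207.03685.

\bibitem{KLS} M. J. Kang, C. Lawrie and J. Song,
Algebro-geometric bootstrapping from OPE decoupling, arXiv:2602.04946.

\bibitem{Li} H. Li,
Abelianizing vertex algebras,
\emph{Comm. Math. Phys.} {\bf 259} (2005).

\bibitem{LLZ} C.-C. M. Liu, K. Liu and J. Zhou,
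A proof of a conjecture of Mari\~no--Vafa on Hodge integrals,
\emph{J. Differential Geom.} {\bf 65} (2003).

\bibitem{Mac} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, second edition,
Oxford University Press (1995).

\end{thebibliography}

\end{document}
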